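\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\ \ }
\newcommand{\eop}{\hfill$\blacksquare$\par\medskip}
\begin{document}

\begin{center}
{\Large\bf Graphical condensation on arbitrary surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The condensation identities of Propp, of Kuo, and of Yan, Yeh and Zhang relate the numbers of perfect matchings $M(G-S)$, where $G$ is a plane graph and $S$ runs over sets of marked vertices of a single face. We remove both restrictions. For plane graphs with marked vertices on any number of faces, we find all quadratic identities. For a surface of Euler genus $h$, we prove that the functions $S\mapsto M(G-S)$ of complex-weighted graphs are exactly the sums of $2^h$ such functions of plane graphs. This yields an explicit condensation identity of degree $2^h+1$, and no smaller degree is possible. We also show that $n$ marked vertices of one face satisfy some identity if and only if $2^h\bigl(\binom n2+1\bigr)<2^{n-1}$. As an application, the upper bound $4^g$ for the Pfaffian number of a graph of genus $g$ is attained for every $g$.
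\end{abstract}

\section*{1. Introduction}

All graphs below are finite and loopless. Parallel edges are allowed, and each edge $e$ has a complex weight $\omega_e$. The weight of a matching is the product of the weights of its edges, and $M(G)$ is the total weight of the perfect matchings of $G$. We write $G-S$ for the graph left when the vertices of $S$ are deleted, and $\triangle$ for symmetric difference. Given a set $T$ of \emph{marked} vertices, we put $\overline S=T\setminus S$ and call the function $S\mapsto M(G-S)$, $S\subseteq T$, the \emph{signature} of $G$. Surfaces are closed and connected. The \emph{Euler genus} of a surface is $2$ minus its Euler characteristic. It is $0$ for the sphere, $1$ for the projective plane, and $2g$ for the orientable surface of genus $g$.

Graphical condensation began with the four-vertex identities of Propp \cite{Propp} and Kuo \cite{Kuo04} for plane bipartite graphs. Yan, Yeh and Zhang treated non-bipartite graphs and any even number of vertices.

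\hd{Proposition 1.1}(Yan, Yeh and Zhang \cite{YYZ}) Suppose that a plane graph $G$ of even order has a face containing $a_1,b_1,\dots,a_k,b_k$ in this cyclic order. Put $A=\{a_1,\dots,a_k\}$, $B=\{b_1,\dots,b_k\}$, and for $A'\subseteq A$ put
\[
\Theta(A')=\sum_{Y\subseteq B}M(G-A'-Y)\,M\bigl(G-(A\setminus A')-(B\setminus Y)\bigr).
\]
Then $\Theta(\{a_j\})=\Theta(\emptyset)$ for every $j$.

\hd{Proposition 1.2}(Kuo \cite{Kuo06}) For $G$ of even or odd order, $\Theta(A')=\Theta(\emptyset)$ for every $A'\subseteq A$.

\medskip
Fulmek \cite{Fulmek} derived such identities from Pfaffian identities, and Ciucu \cite{Ciucu} gave a Pfaffian formula for any even number of vertices on a face. The theory of matchgates settles the one-face plane case completely.

\hd{Proposition 1.3}(see Cai and Gorenstein \cite{CG}) A function $f$ on the subsets of an ordered set $T$ is the signature of a plane graph with $T$ in cyclic order on one face if and only if
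\begin{equation}\label{mgi}
\sum_{i=1}^{l}(-1)^i f(R\triangle\{t_i\})\,f(R'\triangle\{t_i\})=0
\end{equation}
for all $R,R'\subseteq T$, where $R\triangle R'=\{t_1<\dots<t_l\}$.

\medskip
On other surfaces, the known results express matching counts through several Pfaffians.

\hd{Proposition 1.4}(Galluccio and Loebl \cite{GL}, Tesler \cite{Tesler}) If $G$ embeds in the orientable surface of genus $g$, then $M(G)$, as a polynomial in the weights, is a linear combination of the Pfaffians of $4^g$ orientations of $G$.

\medskip
For non-orientable surfaces and related formulas see \cite{Bravyi,Cim,CR,CX,Tesler}. Pham \cite{Pham} allows monomers on several boundary components. Pant and Singh \cite{PS} recently showed that $4^g$ cannot be replaced by anything smaller than $(8/3)^g$.

Propositions 1.1--1.3 need both planarity and a single face. We ask which identities hold without these hypotheses. In Section 2 we extend Propositions 1.1 and 1.2 to any number of faces and prove that our list of identities is complete. In Section 3 we determine all signatures on an arbitrary surface, with any number of marked faces (Theorem 3.3). From this we obtain a condensation identity on every surface (Theorem 3.5) and prove that its degree is optimal (Theorem 3.6). In Section 4 we find exactly how many vertices of a face must be marked before an identity appears. In Section 5 we prove that Proposition 1.4 is sharp.

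\section*{2. Graphical condensation on several faces}

Fix a surface $\Sigma$, pairwise disjoint closed discs $F_1,\dots,F_s$ in $\Sigma$, and nonempty finite sets $T_i\subset\partial F_i$. Put $T=T_1\cup\dots\cup T_s$ and $n=|T|$. A \emph{graph on} $(\Sigma,T)$ is a graph embedded in $\Sigma$ that has the points of $T$ among its vertices and meets the discs nowhere else. Thus the vertices of $T_i$ lie in cyclic order on a face, and $F_i$ is drawn inside that face.

We use superposition of matchings, as in \cite{Kuo04,Kuo06}.

\hd{Lemma 2.1}Let $P$ and $P'$ be perfect matchings of $G-S$ and $G-\overline S$. Their union consists of cycles, doubled edges, and disjoint paths that join the vertices of $T$ in pairs. Exchanging $P$ and $P'$ along the path with ends $u,v$ preserves the union and the product of the two weights, and replaces $S$ by $S\triangle\{u,v\}$.

\hd{Proof}In the union, marked vertices have degree $1$ and all others have degree $2$. A marked vertex is in $S$ exactly when its edge is in $P'$.\eop

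For the rest of this section, $\Sigma$ is the sphere and every $|T_i|$ is even. Going round $F_i$, put the marked vertices alternately into two sets $A_i$ and $B_i$. For $X\subseteq T$ let
\[
m_i(X)=|X\cap A_i|-|X\cap B_i|.
\]
Call $X$ \emph{balanced} if $\pm m_1(X)\pm\dots\pm m_s(X)=0$ for some choice of signs.

\hd{Theorem 2.2}If $X$ is not balanced, then every graph $G$ on $(\Sigma,T)$ satisfies
\begin{equation}\label{faces}
\sum_{S\subseteq T}(-1)^{|S\cap X|}M(G-S)\,M(G-\overline S)=0.
\end{equation}
Conversely, any relation $\sum_S c_S\,M(G-S)M(G-\overline S)=0$ that holds for all graphs on $(\Sigma,T)$ is a linear combination of these.

\hd{Proof}Consider the paths of a union as in Lemma 2.1. Shrinking each $F_i$ to a point turns them into a plane multigraph with all degrees even. Its faces can be properly coloured black and white. Direct each path so that black is on its left. Then initial and final vertices alternate round each $F_i$. So there are signs $\sigma_i$ such that $\sum_i\sigma_im_i(X)$ is the number of initial vertices in $X$ minus the number of final vertices in $X$.

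If $X$ is not balanced, this number is not zero, so some path has exactly one end in $X$. Exchange along the first such path, in a fixed ordering of the pairs of ends. This is a sign-reversing involution on the terms of \eqref{faces}, which proves \eqref{faces}.

For the converse, let $X$ be balanced. We first join the points of $T$ in pairs by disjoint arcs outside the discs, so that $X$ is a union of pairs. Colour $X$ red and $\overline X$ blue. Whenever two consecutive remaining points of $\partial F_i$ have the same colour, join them by an arc close to $F_i$ and discard them. This does not change $m_i(X)$. At the end, $2|m_i(X)|$ points remain on $\partial F_i$, and their colours alternate. Since $X$ is balanced, the discs split into two groups with equally many remaining points. Separate the groups by a closed curve. On each side, lead the remaining points to the curve by disjoint arcs, so that they arrive in the order red, blue, red, blue, and so on. Joining the two sides gives the required pairing $\pi$.

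For $\rho\subseteq\pi$, let $G_\rho$ be obtained by making each arc of $\rho$ a path of two edges and each other arc a single edge, all of weight $1$. For $G_\rho$ and any set $X'\subseteq T$ in place of $X$, the left side of \eqref{faces} factors over the arcs. It is $2^{|\pi|}(-1)^{|\rho\cap\tau|}$ if $X'$ is the union $X_\tau$ of a set of pairs $\tau\subseteq\pi$, and it is $0$ otherwise.

Now expand $c_S=\sum_{X'}\hat c_{X'}(-1)^{|S\cap X'|}$. Applying the given relation to $G_\rho$ yields $\sum_\tau\hat c_{X_\tau}(-1)^{|\rho\cap\tau|}=0$ for every $\rho$. Hence all $\hat c_{X_\tau}$ vanish, and in particular $\hat c_X=0$. So only unbalanced sets occur in the expansion.\eop

\hd{Remark 1}Take $s=1$. Every nonempty $X\subseteq A$ is unbalanced, and \eqref{faces} reads $\sum_{A'\subseteq A}(-1)^{|A'\cap X|}\Theta(A')=0$. Hence $\Theta$ is constant, which gives Propositions 1.1 and 1.2.

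\medskip
The choice $X=A_1\cup\dots\cup A_s$ gives the following special case.

\hd{Corollary 2.3}Let $|T_i|=2k_i$ and $A=A_1\cup\dots\cup A_s$. If $k_1,\dots,k_s$ cannot be divided into two groups with equal sums, then
\[
\sum_{|S\cap A|\ \rm even}M(G-S)M(G-\overline S)=\sum_{|S\cap A|\ \rm odd}M(G-S)M(G-\overline S).
\]

For example, this holds for six vertices on one face and two on another.

\section*{3. Graphical condensation on surfaces}

Now let $\Sigma$ have Euler genus $h$, let the sizes $|T_i|$ be arbitrary, and put $r=2^h$. Fix the parity $p$ of the order of our graphs. Their signatures then lie in the space $L$ of functions supported on sets $S$ with $|S|\equiv p\pmod 2$. An \emph{identity on} $(\Sigma,T)$ is a nonzero polynomial on $L$ that vanishes at all these signatures.

The identities are the same if only simple unweighted graphs are admitted. Indeed, a polynomial in the weights is determined by its values at positive integers. An integer weight can be replaced by parallel edges, and subdividing an edge twice does not affect the signature.

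We record three elementary constructions.
\begin{itemize}
\item Adding an isolated edge multiplies a signature by any constant.
\item Attaching a pendant edge at $t\in T$ and moving the mark to its new end turns $f(S)$ into $f(S\triangle\{t\})$, multiplied by the new weight when $t\notin S$. So signatures can be shifted by any $R\subseteq T$. Using the construction twice, the values with $t\in S$ can also be rescaled.
\item The indicator function $\delta_S$ of a single set $S$ is a signature: take the points of $T$ and attach a pendant edge to each point of $\overline S$.
\end{itemize}

Let $\Sigma^\circ$ be $\Sigma$ without the interiors of the $F_i$. Choose a closed disc $D\subset\Sigma^\circ$ that meets each $F_i$ in one arc $J_i\subset\partial D$ with $T_i$ in its interior. Order $T$ along $\partial D$, starting in $J_1$. The set $D\cup F_1\cup\dots\cup F_s$ is a disc, and we may also regard it as part of a sphere. A \emph{plane signature} is the signature of a graph on that sphere, with the same $F_i$ and $T_i$.

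The \emph{class} of a set $S$ with $|S|\equiv p$ is the vector $\epsilon=(\epsilon_2,\dots,\epsilon_s)$, where $\epsilon_i=|T_i\setminus S|\bmod 2$. A \emph{Pfaffian function} is a function $S\mapsto\Pf(K_{V\setminus S})$. Here $V$ is an ordered set ending with $T$, $|V|\equiv p$, and $K_{V\setminus S}$ is a principal submatrix of a skew-symmetric matrix $K$ indexed by $V$. Placing a $2\times2$ diagonal block in front of $K$ multiplies the function by any chosen constant. In particular, finitely many Pfaffian functions can be written with a common $V$.

A \emph{drawing} of a graph in $\Sigma^\circ$ may have finitely many transversal crossings of edges, and may have unmarked vertices on the boundary. For a matching $P$, let $\kappa(P)$ count the crossings between distinct edges of $P$. Define $M^\times$ like $M$, with the extra factor $(-1)^{\kappa(P)}$. The next lemma is the crossover construction from matchgate theory; see \cite{CG}.

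\hd{Lemma 3.1}For every drawing of a graph $G$ there is a graph $G'$ on $(\Sigma,T)$ with $M(G'-S)=M^\times(G-S)$ for all $S$. The orders of $G$ and $G'$ have the same parity. Any bipartition of $G$ can be extended to $G'$.

\hd{Proof}Let $\Gamma$ be the hexagon $1,x,2,3,y,4$ with unit weights, together with the chord $xy$ of weight $-1$. Its signature on $\{1,2,3,4\}$ is $1$ at $\emptyset$, $\{1,3\}$ and $\{2,4\}$. It is $-1$ at $\{1,2,3,4\}$, and $0$ elsewhere.

Push the unmarked vertices of $G$ off the boundary. Replace each crossing by a copy of $\Gamma$, attaching the four strands to $1,2,3,4$ in cyclic order. Each edge $e$ is now cut into pieces. Give one piece the weight $\omega_e$, times $-1$ for each self-crossing of $e$, and give the others weight $1$. By the signature of $\Gamma$, the only contributions come from using all pieces of an edge or none, and each crossing of two used strands contributes $-1$. This proves the equality.

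If $G$ is bipartite, direct its edges from black to white. Attach the two incoming strands of each crossing to $3$ and $4$, and colour $x,3,4$ white and $y,1,2$ black.\eop

Put $H=H_1(\Sigma^\circ;\Z_2)$ and $W=H_1(\Sigma;\Z_2)$, and denote mod $2$ intersection numbers by a dot. The group $W$ has order $r$, and its intersection form is nondegenerate. The natural map $z\mapsto[z]$ from $H$ onto $W$ preserves intersection numbers, and its kernel has basis $\partial F_2,\dots,\partial F_s$. For $i\ge2$ let $\gamma_i$ be a chord of $D$ from $J_1$ to $J_i$. Since $\partial F_j\cdot\gamma_i=\delta_{ij}$ for $i,j\ge2$, the functions
\[
\theta_{y,\epsilon}(z)=(-1)^{[z]\cdot y+\sum_{i\ge2}\epsilon_i\,z\cdot\gamma_i}\qquad(y\in W,\ \epsilon\in\Z_2^{s-1})
\]
are all the characters of $H$, each listed once.

Call a drawing \emph{normal} if its unmarked vertices lie on $J_1$, before $T_1$. Its vertex set $V$ is then ordered along $\partial D$. For an edge $e$, let $\bar e$ be a chord of $D$ with the same ends, and let $z_e\in H$ be the class of the closed curve $e\cup\bar e$.

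The following lemma is a version of the formulas in \cite{Cim,CR,Pham,Tesler}. We prove it because we need it for drawings with crossings, and we need all its coefficients to be nonzero.

\hd{Lemma 3.2}There are nonzero constants $\alpha_y$, $y\in W$, and nonzero numbers $\eta_e$ depending only on the curve $e$, with the following property. For every normal drawing and every $S$ of class $\epsilon$,
\begin{equation}\label{formula}
M^\times(G-S)=\sum_{y\in W}\alpha_y\Pf\bigl(K^{y,\epsilon}_{V\setminus S}\bigr),
\qquad
K^{y,\epsilon}_{uv}=\sum_{e=uv}\omega_e\,\eta_e\,\theta_{y,\epsilon}(z_e)\quad(u<v).
\end{equation}

\hd{Proof}Let $P$ be a perfect matching of $G-S$, and put $z_P=\sum_{e\in P}z_e$. As mod $2$ chains, $e=\bar e+(e\cup\bar e)$. So distinct edges $e,e'$ of $P$ satisfy
\[
e\cdot e'=\bar e\cdot\bar e'+z_e\cdot\bar e'+z_{e'}\cdot\bar e+z_e\cdot z_{e'}.
\]
Relative to $\partial\Sigma^\circ$, a chord from $J_i$ to $J_j$ is homologous to $\gamma_i+\gamma_j$, where $\gamma_1=0$. Hence $\sum_{e\in P}\bar e$ is homologous to $\sum_{i\ge2}\epsilon_i\gamma_i$. Summing over the unordered pairs of edges of $P$ gives
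\begin{equation}\label{cross}
\kappa(P)\equiv\sum_{\{e,e'\}}\bar e\cdot\bar e'+\sum_{i\ge2}\epsilon_i\,z_P\cdot\gamma_i+\sum_{e\in P}z_e\cdot\bar e+\sum_{\{e,e'\}}z_e\cdot z_{e'}\pmod 2.
\end{equation}
The first sum counts interlacing pairs, so it gives the sign of $P$ in the Pfaffian.

To treat the last sum, choose a basis of $W$ and let $Q$ be its intersection matrix, with integer entries $0$ and $1$. The function $q(x)=(\sqrt{-1})^{x^{\mathsf T}Qx}$ is well defined on $W$, and
\[
q(x+y)=q(x)q(y)(-1)^{x\cdot y}.
\]
Summing over $y$ gives $\beta=q(x)\sum_yq(y)(-1)^{x\cdot y}$, where $\beta=\sum_yq(y)$. If $\beta$ were zero, then by nondegeneracy all Fourier coefficients of $q$ would vanish, which is impossible. So $\alpha_y=q(y)/\beta$ is defined and nonzero, and
\[
(-1)^{\sum_{\{e,e'\}}z_e\cdot z_{e'}}=q([z_P])^{-1}\prod_{e\in P}q([z_e])
=\sum_{y\in W}\alpha_y(-1)^{[z_P]\cdot y}\prod_{e\in P}q([z_e]).
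\]
Put $\eta_e=q([z_e])(-1)^{z_e\cdot\bar e}$. By \eqref{cross}, $(-1)^{\kappa(P)}$ is the Pfaffian sign of $P$ times $\sum_y\alpha_y\prod_{e\in P}\eta_e\theta_{y,\epsilon}(z_e)$. Multiplying by the weight of $P$ and summing over $P$ gives \eqref{formula}.\eop

We can now describe all signatures.

\hd{Theorem 3.3}For $f\in L$ the following are equivalent.
\begin{itemize}
\item[(a)] $f$ is the signature of a graph on $(\Sigma,T)$.
\item[(b)] On each class, $f$ agrees with some sum of $2^h$ Pfaffian functions.
\item[(c)] $f$ is a sum of $2^h$ plane signatures.
\end{itemize}

\hd{Proof}(a)$\Rightarrow$(b). Let $v$ be an unmarked vertex. Slide $v$ along a generic path $\lambda$ to a new point of $J_1$ before $T_1$, prolonging its edges alongside $\lambda$. Every perfect matching $P$ of $G-S$ has exactly one edge at $v$. So $\kappa(P)$ grows by the number of crossings of $\lambda$ with the other edges of $P$. Multiplying the weight of each edge $e$ not at $v$ by $(-1)^{|\lambda\cap e|}$ therefore restores all the values $M^\times(G-S)$. After treating every unmarked vertex in turn, we have a normal drawing, and \eqref{formula} gives (b).

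(b)$\Rightarrow$(a). Since every $\alpha_y$ is nonzero, there are skew-symmetric matrices $K^{y,\epsilon}$ on a common set $V$ such that $f(S)=\sum_y\alpha_y\Pf(K^{y,\epsilon}_{V\setminus S})$ for all $S$ of class $\epsilon$. Place $V\setminus T$ on $J_1$ before $T_1$. For each pair $u<v$ in $V$ and each $z\in H$, draw an edge $e$ from $u$ to $v$ with $z_e=z$, allowing crossings. Give it the weight
\[
\omega_e=\frac1{\eta_e|H|}\sum_{y,\epsilon}K^{y,\epsilon}_{uv}\,\theta_{y,\epsilon}(z),
\]
and omit it if this weight is zero. By orthogonality of characters, the matrices of this drawing in \eqref{formula} are the prescribed ones. So $M^\times(G-S)=f(S)$, and Lemma 3.1 gives (a).

(b)$\Leftrightarrow$(c). Apply the equivalence just proved to the sphere. It says that the plane signatures are the functions that agree on each class with one Pfaffian function, chosen freely for each class. Adding $2^h$ of them gives the result.\eop

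\hd{Remark 2}The implication (a)$\Rightarrow$(b) is essentially known \cite{Bravyi,CX,Pham,Tesler}. The point of Theorem 3.3 is the converse: the $2^{h+s-1}$ Pfaffian functions are subject to no constraint at all. For $h=0$ and $s=1$ this is the classical realization of Pfaffians by matchgates \cite{CG}.

\medskip
For an ordered partition $(S_0,\dots,S_l)$ of an ordered set, let $\sgn(S_0,\dots,S_l)$ be the sign of the permutation that lists $S_0$ increasingly, then $S_1$ increasingly, and so on.

\hd{Lemma 3.4}Let $v_1,\dots,v_n$ lie in cyclic order on a face of a plane graph $G$, with $n$ even, and let $T=\{v_1<\dots<v_n\}$. For every odd $d$,
\[
\sum_{S\subseteq T,\ |S|=d}\sgn(S,\overline S)\,M(G-S)\,M(G-\overline S)=0.
\]

\hd{Proof}Since $|S|$ is odd, some path in Lemma 2.1 has exactly one end in $S$. Exchange along the first such path. This keeps $|S|$ and the set of such paths unchanged, so it is an involution. The paths do not cross, so the two ends of a path have indices of opposite parity. For fixed $d$, $\sgn(S,\overline S)$ is a constant times $\prod_{v_i\in S}(-1)^i$. Hence the involution reverses signs.\eop

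\hd{Theorem 3.5}Let $G$ be embedded in a surface of Euler genus $h$, and put $r=2^h$. Let $v_1,\dots,v_n$ lie in cyclic order on a face, and let $T=\{v_1<\dots<v_n\}$. Suppose that $n=d_0+d_1+\dots+d_r$, where the $d_j$ are odd positive integers. Then for every $R\subseteq T$,
\begin{equation}\label{main}
\sum_{(S_0,\dots,S_r)}\sgn(S_0,\dots,S_r)\prod_{j=0}^{r}M\bigl(G-(R\triangle S_j)\bigr)=0,
\end{equation}
where the sum is over the ordered partitions of $T$ with $|S_j|=d_j$.

If the $d_j$ are distinct and $|V(G)|+|R|$ is odd, then the left side is a nonzero polynomial of degree $2^h+1$ on $L$, with coefficients $\pm1$.

\hd{Proof}By Theorem 3.3 and the shift construction, we can write
\[
M(G-(R\triangle S))=f_1(S)+\dots+f_r(S)
\]
with plane signatures $f_k$. The left side of \eqref{main} is then the sum, over all $(k_0,\dots,k_r)\in\{1,\dots,r\}^{r+1}$, of the expressions
\[
\sum_{(S_0,\dots,S_r)}\sgn(S_0,\dots,S_r)\prod_jf_{k_j}(S_j).
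\]
In each of them, $k_j=k_{j'}=k$ for some $j<j'$. Fix all the sets except $S_j$ and $S_{j'}$. Their union $X$ is then fixed and has even size. Also $\sgn(S_0,\dots,S_r)$ is a fixed sign times $\sgn(S_j,S_{j'})$. The restriction of $f_k$ to subsets of $X$ is a plane signature, so the sum over $S_j$ vanishes by Lemma 3.4. This proves \eqref{main}.

If the $d_j$ are distinct, different partitions give different monomials. If $|V(G)|+|R|$ is odd, each $R\triangle S_j$ has the parity of $|V(G)|$, so it indexes a coordinate of $L$.\eop

\hd{Remark 3}For $h=0$ and $d_0=1$, formula \eqref{main} is the matchgate identity \eqref{mgi}. On every surface, the smallest choice of distinct sizes is $d_j=2j+1$, with $n=(2^h+1)^2$. For instance, a projective-planar graph of odd order with nine vertices on a face satisfies
\[
\sum_{|S_0|=1,\ |S_1|=3,\ |S_2|=5}\sgn(S_0,S_1,S_2)\,M(G-S_0)M(G-S_1)M(G-S_2)=0.
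\]
On the torus and the Klein bottle we get a quintic identity on $25$ vertices.

\medskip
Next we show that the degree cannot be lowered, however the marked vertices are placed. We also describe all identities of that degree. The argument is the standard one for prolongations of secant varieties \cite{LM,SS}.

\hd{Theorem 3.6}For any number of marked faces, there is no identity on $(\Sigma,T)$ of degree at most $2^h$. A nonzero form of degree $2^h+1$ is an identity if and only if all its partial derivatives of order $2^h-1$ vanish on all plane signatures.

\hd{Proof}By Theorem 3.3, every linear combination of $r$ functions $\delta_S\in L$ is a signature. So an identity vanishes on each coordinate subspace of dimension at most $r$. Hence each of its monomials involves more than $r$ variables.

Now let $\Phi$ be a form of degree $r+1$, and let $\widetilde\Phi$ be its symmetric multilinear form. By Theorem 3.3, $\Phi$ is an identity exactly when $\Phi(t_1f_1+\dots+t_rf_r)=0$ for all scalars $t_k$ and plane signatures $f_k$. In that case the coefficient of $t_1^2t_2\cdots t_r$ gives $\widetilde\Phi(f_1,f_1,f_2,\dots,f_r)=0$. Plane signatures span $L$, so $\widetilde\Phi(f,f,\cdot,\dots,\cdot)=0$ for every plane signature $f$. This is the stated condition on derivatives. Conversely, the condition kills every term of $\Phi(f_1+\dots+f_r)$, because each term repeats an argument.\eop

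The derivatives in Theorem 3.6 are quadratic forms, and the next corollary lists all that can occur.

\hd{Corollary 3.7}The quadratic forms that vanish on all plane signatures are spanned by the relations \eqref{faces} for the graphs $G-R$ with marked sets $T'\subseteq T\setminus R$. Here $R\subseteq T$, and $T'$ meets each $T_i$ in an even number of points.

\hd{Proof}Denote the coordinates of $L$ by $x_S$. Signatures can be rescaled at each marked vertex. So a quadratic identity splits into identities whose monomials $x_Sx_{S'}$ all have the same $R=S\cap S'$ and $T'=S\triangle S'$.

If some $|T'\cap T_i|$ is odd, then $S$ and $S'$ lie in different classes. By Theorem 3.3, $\delta_S+\delta_{S'}$ is a plane signature, so the coefficient of $x_Sx_{S'}$ is zero. Otherwise the relation has the form treated in Theorem 2.2. It holds for every graph with marked set $T'$, since we can add the points of $R$ as isolated vertices and the other missing marked points with pendant edges.\eop

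\hd{Remark 4}No identity holds for all graphs that become plane after one vertex is deleted. To see this, take the sphere with one marked face $T_1$ and further faces with single marked vertices $u_1,\dots,u_k$. Let $S_1,\dots,S_k\subseteq T_1$ have the same parity. The sets $S_j\cup\{u_j\}$ lie in different classes. So by Theorem 3.3, any combination $\sum_jc_j\delta_{S_j\cup\{u_j\}}$ is a plane signature. Joining one new vertex to all the $u_j$ produces the arbitrary signature $\sum_jc_j\delta_{S_j}$ on $T_1$.

\section*{4. The number of marked vertices}

In this section $s=1$. Identify a function $f$ with the element $\sum_Sf(S)\xi_S$ of the exterior algebra $\Lambda(\C^n)$, where $\xi_S$ is the increasing product of the generators indexed by $S$. Let $c_t$ be exterior multiplication by $\xi_t$, and let $c_t^*$ be the corresponding contraction.

The equations \eqref{mgi} are Cartan's equations for pure spinors \cite{Bravyi,LMN}. So by Proposition 1.3 the plane signatures are the pure spinors, including $0$. We use the following classical facts \cite{Chevalley,Manivel}.
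\begin{itemize}
\item The even pure spinors form an irreducible affine cone of dimension $N=\binom n2+1$, and so do the odd ones.
\item The operator $c_1+c_1^*$ interchanges the two cones.
\item Each cone is preserved by $\exp(\tau\gamma\gamma')$, where $\tau\in\C$ and $\gamma,\gamma'$ are among the $c_t$ and $c_t^*$.
\end{itemize}

For $k=0,1,2$, let $U_k(f)$ be the span of the vectors obtained from $f$ by applying $k$ of the operators $c_t,c_t^*$. Let $\mathsf S_j(x,y,z)$ be the following statement: the even part of $\Lambda(\C^{j+1})$ is spanned by the spaces $U_2$ of some $x$ even pure spinors, the spaces $U_1$ of some $y$ odd ones, and the spaces $U_0$ of some $z$ even ones. Applying $c_1+c_1^*$ shows that the words ``even'' and ``odd'' may be interchanged in it.

The next lemma adapts two known tools for secant varieties, namely codes \cite{BDG} and specialization to subspaces \cite{AOP}.

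\hd{Lemma 4.1}(i) If $\{0,1\}^j$ is covered by $x$ Hamming balls of radius $2$, $y$ balls of radius $1$ and $z$ single words, then $\mathsf S_j(x,y,z)$ holds.

(ii) The statements $\mathsf S_{j-1}(x_1,\,y_1+x_2,\,z_1+y_2)$ and $\mathsf S_{j-1}(x_2,\,y_2+x_1,\,z_2+y_1)$ together imply $\mathsf S_j(x_1+x_2,\,y_1+y_2,\,z_1+z_2)$.

\hd{Proof}(i) The space $U_k(\xi_R)$ is spanned by the $\xi_S$ for which $|S\triangle R|$ is at most $k$ and has the parity of $k$. Dropping the last coordinate identifies the subsets of either parity with $\{0,1\}^j$. The sets $S$ above then form the ball of radius $k$ about the word of $R$.

(ii) Put $\xi=\xi_{j+1}$. Take $x_1+y_1+z_1$ of the spinors in the form $f$ and the others in the form $f\wedge\xi$. In each case $f$ is a pure spinor of the appropriate parity in $\Lambda(\C^j)$. Let $U'_k$ denote the spaces formed in $\Lambda(\C^j)$, with $U'_{-1}=0$. Then
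\[
U_k(f)\supseteq U_k'(f)+U'_{k-1}(f)\wedge\xi,\qquad
U_k(f\wedge\xi)\supseteq U_k'(f)\wedge\xi+U'_{k-1}(f).
\]
By the first hypothesis, some choice of the $f$'s makes these spaces span the even elements not involving $\xi$. By the second, some choice makes them span the even multiples of $\xi$. Both conditions are Zariski open on the product of the cones from which the $f$'s are chosen. That product is irreducible, so one choice satisfies both.\eop

\hd{Theorem 4.2}Let $n\ge1$ marked vertices lie on one face, on a surface of Euler genus $h$. An identity exists if and only if
\[
2^h\left(\binom n2+1\right)<2^{n-1}.
\]

\hd{Proof}By Theorem 3.3, the signatures are the sums of $2^h$ pure spinors of the given parity. They lie in a variety of dimension at most $2^hN$, while $\dim L=2^{n-1}$. So the inequality implies that an identity exists.

Suppose now that $2^hN\ge2^{n-1}$. The space $U_2(f)$ is spanned by tangent vectors at $f$ to the curves $\exp(\tau\gamma\gamma')f$. Hence, by the implicit function theorem, $\mathsf S_{n-1}(2^h,0,0)$ implies that the signatures contain an open subset of $L$, and then there is no identity. If $h\ge n-1$, this statement holds by Lemma 4.1(i). Otherwise put $j=n-1-h$.

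By Lemma 4.1(ii), $\mathsf S_{i-1}(x,x+y,y+z)$ implies $\mathsf S_i(2x,2y,2z)$. Using this $h$ times, we see that it suffices to prove $\mathsf S_j\bigl(1,h,\binom h2\bigr)$. Our assumption reads
\begin{equation}\label{count}
N=\left(1+j+\binom j2\right)+h(j+1)+\binom h2\ \ge\ 2^j.
\end{equation}
For each $j$ it is enough to treat the least $h$ satisfying \eqref{count}. These values are
\[
\begin{array}{c|ccccccccc}
j&\le2&3&4&5&6&7&8&9&10\\ \hline
h&0&1&1&3&5&9&15&23&35
\end{array}
\]
and $h\le2^{(j+1)/2}$ in general, because $N>(n-1)^2/2$. We apply Lemma 4.1(i), centring the ball of radius $2$ at the zero word unless stated otherwise.

\smallskip\noindent\emph{Case $j\le4$.} The large ball suffices for $j\le2$. For $j=3,4$, add the small ball about the all-ones word.

\smallskip\noindent\emph{Case $j=5$.} The small balls about $11111$, $11110$ and $11101$ leave three words uncovered, and $\binom h2=3$.

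\smallskip\noindent\emph{Case $j=6$.} In $\{0,1\}^4$, the small balls about $0000$ and $1111$ leave six words, and adding the small ball about $1000$ leaves three. So $\mathsf S_4(0,2,6)$ and $\mathsf S_4(0,3,4)$ hold, and Lemma 4.1(ii) gives $\mathsf S_5(0,5,5)$. In $\{0,1\}^5$, the large ball and the small ball about $11111$ leave ten words, so $\mathsf S_5(1,1,10)$ holds. Lemma 4.1(ii), with $(x_1,y_1,z_1)=(1,1,6)$ and $(x_2,y_2,z_2)=(0,4,4)$, now gives $\mathsf S_6(1,5,10)$.

\smallskip\noindent\emph{Case $j=7$.} Take as centres the eight words of weight at least $4$ in the Hamming code of length $7$, and one codeword of weight $3$. We cover $29+64+5=98$ words. This leaves $30$, and $\binom h2=36$.

\smallskip\noindent\emph{Case $j\ge8$.} By \eqref{count}, it suffices to make the large ball and the $h$ small balls pairwise disjoint. For $j=8$, take the $15$ nonzero Hamming codewords of length $7$, each followed by a $1$.

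For $j\ge9$, take a shortened Hamming code of length $j$. It has minimum distance at least $3$ and $2^{j-\lceil\log_2(j+1)\rceil}\ge2^j/(2j)$ words. A ball of radius $3$ contains at most the fraction $130/512$ of $\{0,1\}^j$. By averaging, some word is at distance at least $4$ from more than $74\%$ of the codewords, and we centre the large ball there. At least $24$ codewords are then available for $j=9$, and at least $48$ for $j=10$. For $j\ge11$ at least $0.74\cdot2^j/(2j)\ge2^{(j+1)/2}$ are available. In each case there are at least $h$.\eop

\hd{Remark 5}The first identity therefore appears at $n=4$ on the sphere, at $n=7$ on the projective plane, at $n=8$ on the torus, and at $n=11$ in genus $2$. In geometric terms, the $2^h$-th secant variety of the spinor variety fills its ambient space whenever the parameter count allows it. A general theorem of Blomenhofer and Casarotti \cite{BC} gives this under the stronger assumption $2^hN\ge2^{n-1}+N^2$. Rank conditions satisfied by sums of pure spinors are studied in \cite{WWLL}.

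\hd{Remark 6}Some finer questions remain open. We do not know generators for the ideal of all identities when $h\ge1$. For $s\ge2$, the same dimension count on one class gives an identity whenever $2^hN<2^{n-s}$, but we do not determine the exact threshold. Finally, Theorem 3.5 uses $(2^h+1)^2$ marked vertices. This is the minimum for an identity of degree $2^h+1$ on one face when $h=0$, and also when $h=1$, since Manivel \cite{Manivel} showed that cubic equations for sums of two pure spinors exist only for $n\ge9$. We do not know the minimum for $h\ge2$.

\section*{5. Pfaffian numbers}

Let $G$ be a simple graph, and regard its weights as variables. The \emph{Pfaffian number} $\pf(G)$ is the least number of orientations of $G$ whose Pfaffians have $M(G)$ as a linear combination. Define $\pf_{\C}(G)$ in the same way, but allow each skew-symmetric matrix to have an arbitrary complex multiple of $\omega_e$, instead of $\pm\omega_e$, at each edge $e$. Clearly $\pf_{\C}(G)\le\pf(G)$. On a surface of Euler genus $h$, the sliding step in Theorem 3.3 and formula \eqref{formula} give $\pf_{\C}(G)\le2^h$, as in \cite{Tesler}.

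\hd{Theorem 5.1}Every surface of Euler genus $h$ carries a simple bipartite graph $G$ with $\pf_{\C}(G)=2^h$.

\hd{Proof}We may assume $r=2^h\ge2$. Choose $k$ with $(r-1)(k^2+1)<2^k$. Let $E$ be the space of polynomials in $x_1,\dots,x_k$ of degree at most $1$ in each variable, so that $\dim E=2^k$. Put
\[
Y=\bigl\{c\det\bigl(C+\diag(x_1,\dots,x_k)\bigr):\ c\in\C,\ C\in\C^{k\times k}\bigr\}.
\]
This cone spans $E$, since it contains all products $\prod_i(x_i+\beta_i)$. Its Zariski closure contains every polynomial
\begin{equation}\label{big}
c\det\bigl(K+\diag(\lambda_1x_1,\dots,\lambda_kx_k,0,\dots,0)\bigr),
\end{equation}
where $K$ is a square matrix of any size at least $k$. For generic $K$ and $\lambda_i$ this follows by taking a Schur complement, and in general it follows by continuity.

Let $Z$ be the Zariski closure of the set of sums of $r-1$ elements of $Y$. Then $\dim Z\le(r-1)(k^2+1)$, so $Z\ne E$. If every sum of $r$ elements of $Y$ were in $Z$, we would have $Z+Y\subseteq Z$, and $Z$ would contain the span $E$ of $Y$. Hence there is a polynomial
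\[
\varphi=\sum_{l=1}^rc_l\det\bigl(C^l+\diag(x_1,\dots,x_k)\bigr)\notin Z.
\]

Mark $T=\{a_1<b_1<\dots<a_k<b_k\}$ on one disc $F_1$. Let $K^l$ be the skew-symmetric matrix on $T$ with $K^l_{a_ib_j}=C^l_{ij}$, and with zero entries between two $a$'s and between two $b$'s. For $I\subseteq\{1,\dots,k\}$, put $T_I=\{a_i,b_i:i\in I\}$. Then $\Pf(K^l_{T\setminus T_I})$ is the principal minor of $C^l$ complementary to $I$.

By Theorem 3.3, some graph $G_0$ on $(\Sigma,T)$ has signature $\sum_lc_l\Pf(K^l_{T\setminus S})$. Its construction uses only edges $a_ib_j$ and edges between two extra vertices that carry the constants. So by Lemma 3.1 we may take $G_0$ bipartite, with the $a_i$ black and the $b_i$ white.

Subdivide each edge of $G_0$ twice, and add the edges $a_ib_i$ inside $F_1$. The resulting graph $G$ is simple, bipartite and embedded in $\Sigma$. Keep the numerical weights on the old edges, and give $a_ib_i$ the weight $x_i$. Then
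\[
M(G)=\sum_I\Bigl(\prod_{i\in I}x_i\Bigr)M(G_0-T_I)=\varphi.
\]
Since $\varphi\ne0$, the two colour classes of $G$ have equal size. Each Pfaffian in the definition of $\pf_{\C}(G)$ is thus, up to sign, the determinant of a weighted biadjacency matrix. With the weights above it becomes a polynomial \eqref{big}. So $\pf_{\C}(G)\le r-1$ would imply $\varphi\in Z$, a contradiction.\eop

Combining this with Proposition 1.4 gives the last result.

\hd{Corollary 5.2}For every $g\ge0$, the largest Pfaffian number of a graph of genus $g$ is exactly $4^g$, and it is attained by a bipartite graph.

\hd{Remark 7}This closes the gap between $(8/3)^g$ and $4^g$ left in \cite{PS}. The graphs of \cite{PS} have only $O(g)$ vertices, however, whereas our construction gives graphs of size exponential in $g$.

\end{document}
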